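\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dR}{\dot{\mathbb{R}}^n}
\newcommand{\Do}[1]{\mathcal{D}'(\{0\})_{\leq #1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{On-shell extension of distributions from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bahns and Wrochna which decides when a solution of $Qu=0$ on $\R^n\setminus\{0\}$ extends to a solution on $\R^n$ with the same scaling degree.

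The theorem contains the classical result that an extension with the same scaling degree always exists, and this is where its difficulty lies. We obtain that result by summing one geometric series in a norm which is homogeneous under dilations. The same inequality constructs the extension and gives its degree, with no case distinctions. The rest of the theorem is one identity in finite dimensions.
\end{abstract}

\section{Introduction}

Renormalisation in the sense of Epstein and Glaser \cite{EG} consists in extending distributions from $\dR:=\R^n\setminus\{0\}$ to $\R^n$ without making them more singular, as measured by the degree of divergence. Symmetries and field equations put further conditions on the extension. Bahns and Wrochna \cite{BW} brought these conditions into the following common form.

\begin{quote}
Suppose that $u\in\cD'(\dR)$ has degree of divergence $r<\infty$ and solves $Qu=0$ on $\dR$. Does some extension of $u$ of degree $r$ solve the same equation on $\R^n$?
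\end{quote}

Their main theorem \cite[Thm.~3.6]{BW}, restated below as Theorem~\ref{thm:main}, gives four equivalent criteria and a formula for such an extension. Its proof is a short piece of linear algebra resting on an analytic result quoted from Brunetti and Fredenhagen \cite{BF}: $u$ has at least one extension of degree $r$. This input cannot be avoided, because it is precisely what the theorem asserts for $Q=0$. A complete proof has to include it, and it is this part that we simplify.

\medskip
The route taken in \cite[Thms.~5.2, 5.3]{BF} and \cite[Sec.~2.3]{BW} has three stages. First $u$ is extended to test functions which vanish to sufficient order at $0$, starting from the case of negative degree. Next one composes with a projection onto these test functions. Finally, as the projection does not commute with dilations, the degree of the result needs an estimate of its own. A closely related construction is found in \cite[Sec.~2]{Nikolov}. Meyer \cite{Meyer} and Dang \cite[Ch.~1]{DangThesis}, \cite{Dang} work with a decomposition into annuli and subtract Taylor polynomials, and this is the earlier work closest to ours. In Dang's account, too, the convergence of the extension and its behaviour under scaling are established by separate estimates, with cases according to the degree.

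We use the Meyer--Dang formula, in dyadic form. What we change is the way it is estimated. We measure the Taylor remainder of a test function in a weighted norm taken over \emph{all} of $\dR$. The remainder is not compactly supported, but it is a polynomial of degree at most $r$ near infinity, so the norm is finite. Taking the remainder commutes with dilations, and the norm is exactly homogeneous. Hence the inequality which proves convergence already contains the bound on the degree. The intermediate spaces of test functions, the projections and the second estimate all disappear. Negative, integer and non-integer degrees are treated alike.

Weighted norms of this type are standard, for instance for singular kernels in \cite[Sec.~10]{Hairer}, and the use of the Banach--Steinhaus theorem follows \cite{BF}. The finite-dimensional step is the argument of \cite{BW}, with its chain of implications merged into one identity, and we claim no new idea there. Polynomials in a Casimir operator were used earlier, in \cite{DF}, to restore Lorentz invariance. No result of any of these papers is assumed below.

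\medskip
Section~\ref{sec:prelim} fixes the definitions and proves the extension theorem. Section~\ref{sec:main} deduces the theorem of Bahns and Wrochna and notes that the same proof covers several operators, commuting or not. Section~\ref{sec:outlook} comments on the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and standard facts}

We write $\|\theta\|_{C^k}:=\max_{|\alpha|\leq k}\sup|\partial^\alpha\theta|$. For compact $K$, the Fr\'echet space of smooth functions supported in $K$ is denoted by $\cD_K$. Besides Taylor's formula and the diagonalisation of Hermitian matrices, we use three textbook facts.
\begin{enumerate}
\item[(F1)] If a family of continuous linear forms $L_j$ on $\cD_K$ is pointwise bounded, then there are $C,k$ such that $|L_j\theta|\leq C\|\theta\|_{C^k}$ for all $j$ and $\theta$ (Banach--Steinhaus, \cite[Thm.~2.6]{Rudin}).
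\item[(F2)] The pointwise limit of a sequence of distributions is a distribution \cite[Thm.~2.1.8]{Hormander}.
\item[(F3)] A distribution supported in $\{0\}$ is a finite sum $\sum c_\alpha\delta^{(\alpha)}$ \cite[Thm.~2.3.4]{Hormander}.
\end{enumerate}

\subsection{Degree of divergence}

\begin{definition}
Let $\Omega$ be $\R^n$ or $\dR$. The \emph{degree of divergence} of $w\in\cD'(\Omega)$ is
\[
\deg w:=\inf\big\{\rho\in\R:\ \bra w,\varphi(\cdot/\lambda)\ket=O(\lambda^{-\rho})\text{ as }\lambda\searrow0,\text{ for each }\varphi\in\cD(\Omega)\big\}.
\]
\end{definition}

Replacing $O$ by $o$ does not change the infimum, so this is Steinmann's scaling degree \cite{Steinmann} minus $n$, as in \cite{BW}. The value $-\infty$ is allowed. Clearly $\deg(w+w')\leq\max\{\deg w,\deg w'\}$, and restriction to $\dR$ does not increase the degree.

For $v=\sum c_\alpha\delta^{(\alpha)}$, testing on functions equal to $x^\alpha$ near $0$ shows that $\deg v$ is the largest $|\alpha|$ with $c_\alpha\neq0$. By (F3), the distributions supported in $\{0\}$ with degree at most $s$ therefore form the finite-dimensional space
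\[
\Do{s}=\operatorname{span}\{\delta^{(\alpha)}:|\alpha|\leq s\},
\]
which is $\{0\}$ if $s<0$.

\subsection{Extension of distributions}

For $\rho\in\R$, $k\in\N_0$ and $f\in C^\infty(\dR)$ put
\[
\|f\|_{\rho,k}:=\max_{|\alpha|\leq k}\ \sup_{x\neq0}\ |x|^{|\alpha|-\rho}\,|\partial^\alpha f(x)|\ \in[0,\infty].
\]
By the chain rule,
\begin{equation}\label{eq:hom}
\|f(t\,\cdot)\|_{\rho,k}=t^{\rho}\,\|f\|_{\rho,k},\qquad t>0 .
\end{equation}
Fix $\chi\in\cD(\R^n)$ with $\chi=1$ for $|x|\leq1$ and $\chi=0$ for $|x|\geq2$. The function $\psi:=\chi-\chi(2\,\cdot)$ is supported in $K:=\{\frac12\leq|x|\leq2\}$. The functions $\psi_j:=\psi(2^j\cdot)$, $j\geq0$, sum to $\chi$ on $\dR$.

\begin{proposition}\label{prop:ext}
Let $u\in\cD'(\dR)$ with $r:=\deg u<\infty$. Then the set $X$ of extensions of $u$ to $\R^n$ of degree $r$ is non-empty, and it is a coset of $\Do{r}$.
\end{proposition}

\begin{proof}
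Let $T\varphi:=\varphi-\sum_{|\alpha|\leq r}\partial^\alpha\varphi(0)\,x^\alpha/\alpha!$, the sum being empty if $r<0$. We show that
\begin{equation}\label{eq:def}
\bra\dot u,\varphi\ket:=\bra u,(1-\chi)\varphi\ket+\sum_{j\geq0}\bra u,\psi_j\,T\varphi\ket,\qquad\varphi\in\cD(\R^n),
\end{equation}
defines an element of $X$. Let $m$ be the least non-negative integer greater than $r$, and take any $r<\sigma<\rho<m$.

\smallskip
\emph{The estimate.} Since $\sigma>\deg u$, (F1) gives $C$ and $k$ such that
\[
|\bra u,\theta(2^j\cdot)\ket|\leq C\,2^{j\sigma}\|\theta\|_{C^k},\qquad\theta\in\cD_K,\ j\geq0 .
\]
For $f\in C^\infty(\dR)$ take $\theta=\psi\,f(2^{-j}\cdot)$, so that $\theta(2^j\cdot)=\psi_jf$. The weights $|x|^{|\alpha|-\rho}$ are bounded below on $K$, so Leibniz' rule and \eqref{eq:hom} give
\[
\|\theta\|_{C^k}\leq C'\|f(2^{-j}\cdot)\|_{\rho,k}=C'\,2^{-j\rho}\|f\|_{\rho,k}.
\]
Summing the geometric series $\sum_j2^{-j(\rho-\sigma)}$, we get, with $C''$ independent of $f$,
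\begin{equation}\label{eq:key}
\sum_{j\geq0}|\bra u,\psi_jf\ket|\leq C''\,\|f\|_{\rho,k}.
\end{equation}
Moreover, $\|T\varphi\|_{\rho,k}<\infty$ for each $\varphi\in\cD(\R^n)$. Indeed, $\partial^\alpha T\varphi$ is $O(|x|^{m-|\alpha|})$ near $0$ by Taylor's formula, and $m>\rho$. Near infinity $T\varphi$ is zero or a polynomial of degree at most $r$, and $r<\rho$.

\smallskip
\emph{Conclusion.} By \eqref{eq:key} the series in \eqref{eq:def} converges, so $\dot u\in\cD'(\R^n)$ by (F2). If $\varphi\in\cD(\dR)$, then $T\varphi=\varphi$ and $\sum_j\psi_j\varphi=\chi\varphi$ is a finite sum, so $\dot u$ extends $u$. For $\varphi\in\cD(\R^n)$ and small $\lambda$ we have $(1-\chi)\varphi(\cdot/\lambda)=0$. As $T$ commutes with dilations, \eqref{eq:key} and \eqref{eq:hom} give
\[
|\bra\dot u,\varphi(\cdot/\lambda)\ket|\leq C''\,\|(T\varphi)(\cdot/\lambda)\|_{\rho,k}=C''\,\lambda^{-\rho}\,\|T\varphi\|_{\rho,k}.
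\]
Since $\rho\in(r,m)$ was arbitrary, $\deg\dot u\leq r$.

Every extension of $u$ has degree at least $r$. Thus $X$ is the set of extensions of degree at most $r$, and this set is $\dot u+\Do{r}$.
\end{proof}

\section{The on-shell extension problem}\label{sec:main}

\subsection{Operators of finite essential order}

The following class of operators, taken from \cite[Def.~3.1]{BW}, includes all differential operators with smooth coefficients.

\begin{definition}
Let $Q^{\rm t}$ be a linear operator on $C^\infty(\R^n)$ which restricts to continuous operators on $\cD(\R^n)$ and on $\cD(\dR)$. Let $Q$ be its transpose. The \emph{essential order} of $Q$, when it exists, is the least $q\in\N_0$ such that $\deg Qw\leq\deg w+q$ for every $w\in\cD'(\R^n)$.
\end{definition}

Since $Q^{\rm t}$ preserves $\cD(\dR)$, the operator $Q$ acts on $\cD'(\dR)$ as well and commutes with restriction to $\dR$. Hence, for $w\in\cD'(\R^n)$,
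\begin{equation}\label{eq:local}
\deg w\leq r\ \text{ and }\ Q(w|_{\dR})=0\quad\Longrightarrow\quad Qw\in\Do{r+q}.
\end{equation}
In particular, $Q$ restricts to a map $Q|_r:\Do{r}\to\Do{r+q}$. Its adjoint $(Q|_r)^*$ is taken with respect to fixed scalar products on these two spaces. The choice in \cite{BW} is $(\delta^{(\alpha)}|\delta^{(\beta)})=\alpha!\,\delta_{\alpha\beta}$, but any choice will do.

\subsection{On-shell extension --- one operator}

\begin{theorem}[{\cite[Thm.~3.6]{BW}}]\label{thm:main}
Let $Q$ have essential order $q$, and let $u\in\cD'(\dR)$ satisfy $Qu=0$ on $\dR$ and $r:=\deg u<\infty$. Write $X$ for the set of extensions of $u$ to $\R^n$ of degree $r$. Put $p_r(z):=\prod_\mu(1-z/\mu)$, where $\mu$ runs over the non-zero eigenvalues of $(Q|_r)(Q|_r)^*$. Then these five conditions are equivalent:
\begin{enumerate}
\item[a)] $Q\ddot u=0$ on $\R^n$ for some $\ddot u\in X$;
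\item[b)] $Qw\in\Ran(Q|_r)$ for every $w\in X$;
\item[c)] $Qw\in\Ran(Q|_r)$ for some $w\in X$;
\item[d)] $Q\,p_r\big((Q|_r)^*Q\big)w=0$ for every $w\in X$;
\item[e)] $Q\,p_r\big((Q|_r)^*Q\big)w=0$ for some $w\in X$.
\end{enumerate}
When they hold, one can take $\ddot u=p_r\big((Q|_r)^*Q\big)w$ in a), for any $w\in X$.
\end{theorem}

\begin{proof}
Write $E:=\Do{r}$, $F:=\Do{r+q}$ and $A:=Q|_r:E\to F$. By Proposition~\ref{prop:ext}, $X$ is a non-empty coset of $E$. By \eqref{eq:local}, $Q$ maps the linear span $V$ of $X\cup E$ into $F$. So $A^*Q$ maps $V$ into $E$, and $G:=p_r(A^*Q)$ is defined on $V$. Since $p_r(0)=1$, we have $Gw-w\in E$, and $G$ maps $X$ to $X$.

The polynomial $p_r$ equals $1$ at $0$ and vanishes at the non-zero eigenvalues of the Hermitian operator $AA^*$. Hence $P:=p_r(AA^*)$ is the orthogonal projection onto $\Ker AA^*=(\Ran A)^\perp$, and $\Ker P=\Ran A$. From $Q(A^*Q)=(AA^*)Q$ on $V$ we obtain
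\begin{equation}\label{eq:identity}
QGw=PQw=:\omega,\qquad w\in X .
\end{equation}
The vector $\omega\in F$ does not depend on $w$, because $PQ$ vanishes on $E$.

As $X\neq\emptyset$, each of b), c), d), e) says that $\omega=0$. If a) holds, then $\omega=PQ\ddot u=0$. If $\omega=0$, then $\ddot u:=Gw$ satisfies a) by \eqref{eq:identity}.
\end{proof}

\begin{remark}
For $Q=0$, condition b) holds trivially, while a) says that $X\neq\emptyset$. So the existence statement of Proposition~\ref{prop:ext} is a special case of the theorem, as claimed in the introduction.
\end{remark}

\subsection{On-shell extension --- several operators}

In \cite{BW} systems of equations are treated under commutation assumptions. With a different correction formula, these are not needed.

\begin{corollary}
Let $Q^1,\dots,Q^N$ have essential orders $q_1,\dots,q_N$. Let $u\in\cD'(\dR)$ satisfy $r:=\deg u<\infty$ and $Q^iu=0$ on $\dR$ for all $i$, and let $X$ be as above. Put $L:=\sum_i(Q^i|_r)^*Q^i$ and $p(z):=\prod_\mu(1-z/\mu)$, where $\mu$ runs over the non-zero eigenvalues of $L$ on $\Do{r}$. Then some element of $X$ is annihilated by all the $Q^i$ if and only if $p(L)w$ is, for one or equivalently every $w\in X$.
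\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $Qw:=(Q^1w,\dots,Q^Nw)$ and with the orthogonal sum $F:=\bigoplus_i\Do{r+q_i}$. Then $A^*Q=L$, and $A^*A$ has the same non-zero eigenvalues as $AA^*$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The proof of Proposition~\ref{prop:ext} uses the fact that the degree is an infimum, which leaves room to choose $r<\sigma<\rho$. This is all that Theorem~\ref{thm:main} requires. It does not give the finer results of \cite{Meyer,DangThesis,Dang}, which concern bounds at the limiting exponent and, in Dang's work, the wave front set of an extension across a submanifold. It would be interesting to know whether homogeneous norms shorten those arguments as well.

\end{document}
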